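# The normalizer decomposition of a $p$-local compact group without the bullet construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belmont, Castellana, Grbić, Lesh and Strumila proved that the nerve of the linking system of a $p$-local compact group is a homotopy colimit, over a finite poset, of classifying spaces of virtually discrete $p$-toral groups. Their proof rests on the bullet functor of Broto, Levi and Oliver and on a pruning theorem proved with normalizer subsystems. We give a short proof from the axioms that uses neither. The difficulty caused by infinite ascending chains of subgroups reduces to the fact that a decreasing sequence of finite sets is eventually constant.

## 1. Introduction

Let $(S,\mathcal F,\mathcal L)$ be a $p$-local compact group; the definitions are recalled in §2. A *collection* is a set $\mathcal H$ of $\mathcal F$-centric subgroups of $S$ closed under $\mathcal F$-conjugacy. Let $\mathcal F^{cr}$ be the collection of centric radical subgroups. Write $\mathcal L^{\mathcal H}$ and $\mathcal L^{cr}$ for the corresponding full subcategories of $\mathcal L$.

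A *chain* in $\mathcal H$ is a sequence $\mathbb P=(P_0<\dots<P_k)$ of members of $\mathcal H$, with $k\ge0$ and strict inclusions. An *isomorphism of chains* $\mathbb P\to\mathbb P'$ is an isomorphism $P_k\to P'_k$ in $\mathcal L$ carrying each $P_i$ onto $P_i'$. This defines $\operatorname{Aut}_{\mathcal L}(\mathbb P)$. By Lemma 2(a) below, it agrees with the definition by commutative ladders in [BCGLS], and two chains are isomorphic exactly when they are $\mathcal F$-conjugate.

The classes $[\mathbb P]$ form a poset $\bar{s}d\,\mathcal H$, with an arrow $[\mathbb P]\to[\mathbb P']$ when $\mathbb P'$ is conjugate to a subchain of $\mathbb P$.

**Theorem.** *Let $\mathcal H$ be any collection containing $\mathcal F^{cr}$. There is a functor $\delta\colon\bar{s}d\,\mathcal H\to\mathrm{Top}$ such that:*

1. *There is a homotopy equivalence $\operatorname{hocolim}\delta\to|\mathcal L|$.*
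2. *For each chain $\mathbb P$ there is a homotopy equivalence $B\!\operatorname{Aut}_{\mathcal L}(\mathbb P)\to\delta([\mathbb P])$. These maps are natural: they commute strictly with restriction to subchains, and up to canonical homotopy with isomorphisms of chains.*
3. *Each $\operatorname{Aut}_{\mathcal L}(\mathbb P)$ is virtually discrete $p$-toral, that is, it has a normal discrete $p$-torus of finite index.*
4. *For $\mathcal H=\mathcal F^{cr}$, the poset $\bar{s}d\,\mathcal H$ is finite.*

The case $\mathcal H=\mathcal F^{cr}$ is the main theorem of [BCGLS] (Theorem 3.16), which that paper then applies to compact Lie groups and to the Aguadé–Zabrodsky spaces. It extends decompositions of Dwyer [D] for finite groups and Libman [L] for $p$-local finite groups.

### The known proof

The substance of the theorem is the equivalence $|\mathcal L^{cr}|\simeq|\mathcal L|$, together with finiteness. For finite $S$ the equivalence is [BCGLO, Theorem 3.5]. Gelvin and Møller [GM] gave another proof, modelled on a theorem of Bouc [B]. Both arguments need finitely many classes of subgroups. For infinite $S$, downward induction on subgroups is unavailable: for $SO(3)$ at $p=2$, all the groups $D_8<D_{16}<\cdots$ are centric and not radical.

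To my knowledge, the only existing proof for general $S$ has three stages.

* Broto, Levi and Oliver construct the *bullet functor* $P\mapsto P^\bullet$. They show that every morphism extends from $P$ to $P^\bullet$, that the groups $P^\bullet$ form finitely many classes and include all centric radical subgroups, and that the functor lifts to $\mathcal L$ [BLO1, §3 and Proposition 4.5].
* Belmont, Castellana and Lesh [BCL, Theorem 1.1] remove the remaining nonradical classes. They use normalizer fusion subsystems, whose saturation is [BLO2, Theorem 2.3], and the associated linking systems.
* The decomposition of $|\mathcal L^{cr}|$ then follows from Libman's version [L, Theorem 5.1] of Słomińska's subdivision of EI-categories [S].

In the theory of discrete localities [CG], the corresponding finiteness condition is an axiom.

### What is new

Two short arguments replace the bullet construction.

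* Proposition 3 shows that a centric radical subgroup contains, with bounded index, one of finitely many subgroups of the maximal torus. The proof does not use saturation.
* Lemma 4 shows, by counting orbits, that the sets $\mathcal L(P_n,R)$ are eventually constant along any sequence $P_1\to P_2\to\cdots$ in $\mathcal L$.

We then prove directly that every undercategory $P\downarrow\mathcal L^{cr}$ is contractible. A counterexample maps to a larger counterexample, and the limit of a sequence of these is a counterexample of larger rank. No auxiliary family of subgroups, no subsystem and no form of Alperin's fusion theorem is needed. As a by-product, the hypothesis in [BCL, Theorem 1.1] that $\mathcal H$ be closed under $P\mapsto P^\bullet$ can be dropped.

The other steps (§2, Lemma 5 and §5) adapt known arguments. We prove them in full, so that no result of [BCGLS], [BCL] or [L] is used.

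### Tools from homotopy theory

Natural transformations induce homotopies, so a category with an initial object is contractible. Beyond this we use two theorems.

* **Quillen's Theorem A** [Q1]. A functor $F\colon\mathcal C\to\mathcal C'$ of small categories induces a homotopy equivalence if $x\downarrow F$ is contractible for every object $x$ of $\mathcal C'$.
* **Thomason's theorem** [T, Theorem 1.2]. For a functor $G\colon I\to\mathrm{Cat}$ there is a homotopy equivalence $\operatorname{hocolim}_I|G|\to|\int G|$. The objects of $\int G$ are pairs $(i,x)$ with $x\in G(i)$. A morphism $(i,x)\to(j,y)$ is an arrow $u\colon i\to j$ together with a morphism $G(u)x\to y$.

## 2. The axioms and their first consequences

### Discrete $p$-toral groups

A group $P$ is *discrete $p$-toral* if it has a normal subgroup $P^\circ\cong(\mathbb Z/p^\infty)^r$ of finite $p$-power index. The integer $r$ is its *rank*, and $P^\circ$ is its largest divisible subgroup. Subgroups and quotients are again discrete $p$-toral [BLO1, §1].

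If $P\le Q$ have the same rank, then $P^\circ=Q^\circ$. Hence a subgroup of infinite index has smaller rank, and $Q$ is not isomorphic to a proper subgroup of itself.

Lemmas 1 and 2 are standard; see [BLO1, §§1, 2, 4] and [JLL, §1].

**Lemma 1.** *Let $P$ and $Q$ be discrete $p$-toral.*

*(a) If $P<Q$, then $P<N_Q(P)$.*

*(b) The homomorphisms $P\to Q$ with a given restriction to $P^\circ$ form finitely many $Q$-conjugacy classes.*

*Proof.* (a) After passing to a quotient, we may assume that $P$ contains no nontrivial normal subgroup of $Q$. We have $Z(Q)\ne1$, since either $Q$ is a finite $p$-group, or the finite $p$-group $Q/Q^\circ$ fixes an element of order $p$ in $Q^\circ$. So $Z(Q)$ normalizes $P$ and is not contained in $P$.

(b) There are finitely many possible induced maps $P/P^\circ\to Q/Q^\circ$. If $\varphi$ and $\varphi'$ induce the same map and agree on $P^\circ$, then $x\mapsto\varphi'(x)\varphi(x)^{-1}$ is a $1$-cocycle $P/P^\circ\to Q^\circ$. For fixed $\varphi$, cohomologous cocycles give conjugate homomorphisms $\varphi'$. The group $H^1(P/P^\circ;Q^\circ)$ is killed by $n=|P/P^\circ|$. Since $Q^\circ$ is divisible, it is therefore a quotient of the finite group $H^1(P/P^\circ;Q^\circ[n])$, where $Q^\circ[n]$ is the $n$-torsion subgroup. ∎

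### Fusion systems

Fix a discrete $p$-toral group $S$, and put $T=S^\circ$. A *fusion system* $\mathcal F$ is a category whose objects are the subgroups of $S$ and whose morphisms are injective homomorphisms. It contains the conjugation maps $c_x$ for $x\in S$, and every morphism is an isomorphism of $\mathcal F$ followed by an inclusion.

A subgroup is *fully normalized* (or *fully centralized*) if its normalizer (or centralizer) in $S$ has maximal size among its $\mathcal F$-conjugates. Sizes are compared first by rank and then by the index of the identity component. Every subgroup has a fully normalized conjugate; see [BLO1, §§1–2] or [BLO3, Lemma 1.8]. The system is *saturated* if the following hold [BLO1, Definition 2.2].

* **(I)** If $P$ is fully normalized, then $P$ is fully centralized, $\operatorname{Out}_{\mathcal F}(P)$ is finite, and $\operatorname{Out}_S(P)$ is a Sylow $p$-subgroup of it.
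* **(II)** If $\varphi\in\operatorname{Hom}_{\mathcal F}(P,S)$ has fully centralized image, then $\varphi$ extends in $\mathcal F$ to $\{x\in N_S(P):\varphi c_x\varphi^{-1}\in\operatorname{Aut}_S(\varphi P)\}$.
* **(III)** If $P_1\le P_2\le\cdots\le S$, then a homomorphism $\bigcup P_n\to S$ lies in $\mathcal F$ whenever its restriction to each $P_n$ does.

A subgroup $P$ is *centric* if $C_S(P')\le P'$ for every $\mathcal F$-conjugate $P'$ of $P$. Centric subgroups are fully centralized, and their conjugates and overgroups are centric. A subgroup $P$ is *radical* if $\operatorname{Out}_{\mathcal F}(P)$ has no nontrivial normal $p$-subgroup. By (I), every $\operatorname{Out}_{\mathcal F}(P)$ is finite, and $S\in\mathcal F^{cr}$.

### Linking systems

As in [BCGLS], a *centric linking system* is a category $\mathcal L$ whose objects are the centric subgroups, with a functor $\pi\colon\mathcal L\to\mathcal F$ that is the inclusion on objects. It comes with morphisms $\hat x\in\mathcal L(P,Q)$ for $x\in S$ with $xPx^{-1}\le Q$. These satisfy $\widehat{xy}=\hat x\hat y$, and $\hat1$ is the identity when $P=Q$.

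We call the morphisms $\iota=\hat1$ *inclusions*, and we write $f(x)$ and $f(P)$ for $\pi(f)(x)$ and $\pi(f)(P)$. The axioms are:

* **(A)** Every $\varphi\in\operatorname{Hom}_{\mathcal F}(P,Q)$ has a lift to $\mathcal L$, and $Z(P)$ acts freely and transitively on its lifts by $f\mapsto f\hat z$.
* **(B)** $\pi(\hat x)=c_x$.
* **(C)** $f\hat x=\widehat{f(x)}f$ for $f\in\mathcal L(P,Q)$ and $x\in P$.

A *$p$-local compact group* is a triple $(S,\mathcal F,\mathcal L)$ with $\mathcal F$ saturated.

**Lemma 2.** *Let $P,Q,R$ be centric.*

*(a) If $g\in\mathcal L(Q,R)$, $h\in\mathcal L(P,R)$ and $h(P)\le g(Q)$, then $h=gf$ for a unique $f$.*

*(b) If $P\le Q$, $f\in\mathcal L(P,R)$, and $\pi(f)$ extends to a morphism $Q\to R$ in $\mathcal F$, then $f=g\iota$ for some $g\in\mathcal L(Q,R)$.*

*(c) Every morphism of $\mathcal L$ is an epimorphism.*

*(d) The action $f\mapsto\hat xf$ of $R$ on $\mathcal L(P,R)$ has finitely many orbits.*

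By (a), a morphism $g\colon Q\to R$ has a unique *restriction* $Q'\to R'$ whenever $Q'\le Q$ and $R'\le R$ are centric and $g(Q')\le R'$. Also by (a), $g$ is an isomorphism if $g(Q)=R$. So every morphism is an isomorphism followed by an inclusion.

*Proof.* (a) Necessarily $f$ lifts $\varphi=\pi(g)^{-1}\pi(h)$. Composition with $g$ is a $Z(P)$-equivariant map from the lifts of $\varphi$ to the lifts of $\pi(h)$. It is bijective by (A).

(b) Let $g'$ lift the extension. By (A), $f=g'\iota\hat z=(g'\hat z)\iota$ for some $z\in Z(P)$.

(c) It suffices to treat an inclusion $P\le Q$. Suppose that $f,f'\colon Q\to R$ have the same restriction to $P$, and put
$$E=\{x\in Q:f(x)=f'(x)\}\ge P.$$
The restrictions of $f$ and $f'$ to $E$ differ by an element of $Z(E)\le Z(P)$. Restricting further to $P$ shows that this element is trivial. So the two restrictions are the same morphism $h\colon E\to R$.

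For $x\in N_Q(E)$, axiom (C) gives $\widehat{f(x)}h=h\hat x=\widehat{f'(x)}h$. Thus $y=f(x)^{-1}f'(x)$ satisfies $\hat yh=h$. So $y$ centralizes the centric group $h(E)$, and $y=h(z)$ for some $z\in Z(E)$. Now $h=\hat yh=h\hat z$ forces $z=1$, whence $x\in E$. By Lemma 1(a), $E=Q$, and so $f=f'$.

(d) By (A) and (C), all lifts of one homomorphism lie in one orbit. By Lemma 1(b), it therefore suffices to show that $\operatorname{Hom}_{\mathcal F}(P^\circ,S)$ is finite.

All conjugates of $P^\circ$ are divisible, so they lie in $T$. Choose an $\mathcal F$-isomorphism $\psi$ from $P^\circ$ to a fully centralized conjugate. For any $\varphi\in\operatorname{Hom}_{\mathcal F}(P^\circ,S)$, both $\psi$ and $\psi\varphi^{-1}$ extend to $T$ by (II), since $T$ centralizes their domains. The extensions are automorphisms of $T$. Hence $\varphi$ is the restriction of an element of the finite group $\operatorname{Aut}_{\mathcal F}(T)=\operatorname{Out}_{\mathcal F}(T)$. ∎

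## 3. Two finiteness arguments

The following statement is known from the bullet construction [BLO1, Corollary 3.5]. The only idea we borrow from that construction is to take $|S/T|$-th powers.

**Proposition 3.** *There are finitely many $S$-conjugacy classes of centric radical subgroups.*

*Proof.* Let $P$ be centric and radical, and let $q=|S/T|$. Put
$$A=\langle x^q:x\in P\rangle,\qquad C=C_P(A),\qquad U=C_T(C).$$
Since $A\le T$, we have $P\cap T\le C$ and $A\le U$. The subgroup $C$ is characteristic in $P$, and $P$ normalizes $U$. We claim that $U\le P$.

Let $K\trianglelefteq\operatorname{Aut}_{\mathcal F}(P)$ consist of the automorphisms that induce the identity on both $C$ and $P/C$. If $\alpha\in K$ and $\alpha(x)=xc$, then $\alpha^n(x)=xc^n$. Since $P/C$ is finite, $\alpha$ has $p$-power order. As $P$ is radical, it follows that $K\le\operatorname{Inn}(P)$.

Any $t\in N_U(P)$ centralizes $C$ and satisfies $[t,P]\le P\cap T\le C$. Thus $c_t\in K$, and so $t\in PC_S(P)=P$. Hence $N_{PU}(P)=P\,N_U(P)=P$, and Lemma 1(a) proves the claim.

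The group $U$ depends only on the image of $C$ in the finite group $S/T$, so there are finitely many possibilities for $U$. Fix one, and let $Q=N_S(U)/U$. Since $A\le U\le P$, the subgroup $P/U$ of $Q$ has exponent dividing $q$. Its order is therefore at most $|Q/Q^\circ|\,q^{\operatorname{rank}Q}$. By Lemma 1(b), applied to finite source groups, the subgroups of $Q$ of at most this order form finitely many conjugacy classes. ∎

For a centric subgroup $P$, let
$$\mathcal U(P)=P\downarrow\mathcal L^{cr}.$$
Its objects are the morphisms $P\to R$ of $\mathcal L$ with $R\in\mathcal F^{cr}$, and its morphisms are commutative triangles under $P$.

**Lemma 4.** *Let $P_1\to P_2\to\cdots$ be an infinite sequence of non-isomorphisms in $\mathcal L$. There are an index $N$ and a centric subgroup $P_\infty$ such that*
$$\operatorname{rank}P_\infty>\operatorname{rank}P_N\qquad\text{and}\qquad\mathcal U(P_\infty)\cong\mathcal U(P_N).$$

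*Proof.* For $R\in\mathcal F^{cr}$, precomposition gives $R$-equivariant maps
$$\mathcal L(P_1,R)\longleftarrow\mathcal L(P_2,R)\longleftarrow\cdots.$$
They are injective by Lemma 2(c), and each set has finitely many orbits by Lemma 2(d). So the number of orbits is eventually constant, and from then on the maps are bijective. By Proposition 3, one index $N$ works for all $R$. Thus:

> $(\ast)$ Every morphism $P_N\to R$ with $R\in\mathcal F^{cr}$ extends to a compatible family of morphisms $P_n\to R$, for $n\ge N$.

Apply $(\ast)$ first to the inclusion $P_N\to S$. Replacing each $P_n$ by its isomorphic image in $S$, we may assume that the sequence consists of inclusions $P_N<P_{N+1}<\cdots$. Let $P_\infty$ be the union. It contains $P_N$ with infinite index, so it is centric and has larger rank.

Now apply $(\ast)$ to any object $f\colon P_N\to R$ of $\mathcal U(P_N)$. By (III), the underlying homomorphisms assemble to a morphism $P_\infty\to R$ of $\mathcal F$. By Lemma 2(b) and (c), $f$ extends uniquely to $P_\infty$ in $\mathcal L$. Hence the restriction functor $\mathcal U(P_\infty)\to\mathcal U(P_N)$ is bijective on objects. It is bijective on morphisms because the inclusion $P_N\to P_\infty$ is an epimorphism. ∎

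## 4. Reduction to centric radical subgroups

Let $\mathcal X(P)$ be the full subcategory of $P\downarrow\mathcal L$ whose objects are the non-isomorphisms $P\to Q$. We compare it with a poset of $p$-subgroups, in the manner of Quillen [Q2] and Bouc [B]. Compare [BCGLO] and [GM] for finite $S$, and [BCL] in general.

**Lemma 5.** *If $P$ is centric and not radical, then $\mathcal X(P)$ is contractible.*

*Proof.* We may assume that $P$ is fully normalized. Let $\mathcal S$ be the poset of nontrivial $p$-subgroups of $\operatorname{Out}_{\mathcal F}(P)$. By hypothesis it contains a normal subgroup $O$, so the inequalities $K\le KO\ge O$ contract $\mathcal S$.

For $f\colon P\to Q$ in $\mathcal X(P)$, let $\nu(f)$ be the image of the homomorphism
$$N_Q(f(P))\to\operatorname{Out}_{\mathcal F}(P),\qquad x\mapsto[\pi(f)^{-1}c_x\,\pi(f)].$$
The kernel is $f(P)$, because $f(P)$ is centric. So $\nu(f)\ne1$ by Lemma 1(a). Also $\nu(f)\le\nu(gf)$, since $x$ and $g(x)$ induce the same automorphism of $P$. Thus $\nu\colon\mathcal X(P)\to\mathcal S$ is a functor. By Theorem A, it suffices to find an initial object of $K\downarrow\nu$ for each $K\in\mathcal S$. This category is the full subcategory of those $f$ with $K\le\nu(f)$.

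By (I) and Sylow's theorem, some $a\in\operatorname{Aut}_{\mathcal L}(P)$ conjugates $K$ into $\operatorname{Out}_S(P)=N_S(P)/P$. Write this conjugate as $H/P$, and put $u=\iota a\colon P\to H$. Then $\nu(u)=K$.

Suppose that $f\colon P\to Q$ has $K\le\nu(f)$, and put $\varphi=\pi(fa^{-1})$. Then for every $h\in H$ there is $x\in N_Q(\varphi P)$ with $\varphi c_h\varphi^{-1}=c_x$ on $\varphi P$. By (II), $\varphi$ extends to $\bar\varphi\colon H\to S$ in $\mathcal F$. For $h$ and $x$ as above,
$$x^{-1}\bar\varphi(h)\in C_S(\varphi P)\le\varphi P,$$
so $\bar\varphi(H)\le Q$. By Lemma 2(b) and (c), there is a unique $g\colon H\to Q$ with $g\iota=fa^{-1}$, that is, with $gu=f$. So $u$ is initial. ∎

**Proposition 6.** *The category $\mathcal U(P)$ is contractible for every centric $P$. Consequently, $|\mathcal L^{\mathcal H}|\to|\mathcal L|$ is a homotopy equivalence for every collection $\mathcal H\supseteq\mathcal F^{cr}$.*

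*Proof.* Call $P$ *bad* if $\mathcal U(P)$ is not contractible. A bad $P$ is not radical, since otherwise $\mathrm{id}_P$ would be an initial object of $\mathcal U(P)$. So there is an inclusion $j\colon\mathcal U(P)\to\mathcal X(P)$, and its target is contractible by Lemma 5.

For $f\colon P\to Q$ in $\mathcal X(P)$, an object of $f\downarrow j$ is just a morphism from $Q$ to a centric radical subgroup, and $f\downarrow j\cong\mathcal U(Q)$. By Theorem A, these categories cannot all be contractible. Hence every bad subgroup admits a non-isomorphism to a bad subgroup.

Suppose that bad subgroups exist, and choose one, $P_1$, of maximal rank. We obtain an infinite sequence $P_1\to P_2\to\cdots$ of non-isomorphisms between bad subgroups. Lemma 4 then gives a bad subgroup of larger rank, a contradiction.

By Theorem A, the inclusions of $\mathcal L^{cr}$ in $\mathcal L^{\mathcal H}$ and in $\mathcal L$ both induce homotopy equivalences. The last assertion follows. ∎

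## 5. Proof of the Theorem

Parts 1 and 2 now follow from a direct form of Słomińska's subdivision argument [S]; compare [L].

**The functor $\delta$, and part 2.** For $c\in\bar{s}d\,\mathcal H$, let $G(c)$ be the connected groupoid of all chains in the class $c$ and all isomorphisms between them.

The members of a chain are pairwise non-isomorphic. So if $c\to c'$, each chain in $c$ has exactly one subchain in $c'$. Passing to this subchain and restricting isomorphisms defines a functor $G(c)\to G(c')$. Since restrictions are unique, $G$ is a functor $\bar{s}d\,\mathcal H\to\mathrm{Cat}$. Put
$$\delta(c)=|G(c)|.$$

The inclusion of the vertex group $\operatorname{Aut}_{\mathcal L}(\mathbb P)$ in $G([\mathbb P])$ is an equivalence of categories, and it commutes strictly with restriction to subchains. An isomorphism $g\colon\mathbb P\to\mathbb P'$ is a natural transformation from this inclusion to the functor given by conjugation by $g$ followed by the inclusion of $\operatorname{Aut}_{\mathcal L}(\mathbb P')$. This proves part 2.

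**Part 1.** The objects of $\mathcal D=\int G$ are the chains in $\mathcal H$. A morphism $\mathbb P\to\mathbb P'$ is an isomorphism $g$ from a subchain of $\mathbb P$ to $\mathbb P'$. Restricting $g$ to a morphism $P_0\to P_0'$ defines a functor
$$\mu\colon\mathcal D\to\mathcal L^{\mathcal H},\qquad\mu(\mathbb P)=P_0.$$
Consider the maps
$$\operatorname{hocolim}\delta\longrightarrow|\mathcal D|\xrightarrow{\ |\mu|\ }|\mathcal L^{\mathcal H}|\longrightarrow|\mathcal L|.$$
The first is a homotopy equivalence by Thomason's theorem, and the third by Proposition 6. By Theorem A, it remains to contract $Q\downarrow\mu$ for each $Q\in\mathcal H$.

An object of $Q\downarrow\mu$ is a pair $(\mathbb P,f\colon Q\to P_0)$. Let $\bar f\colon Q\to f(Q)$ be the isomorphism obtained by restricting $f$. Let $\mathbb P^+=\mathbb P\cup\{f(Q)\}$, a chain with least member $f(Q)$.

A morphism $g\colon(\mathbb P,f)\to(\mathbb P',f')$ satisfies $\mu(g)f=f'$, so $g$ restricts to $\bar f'\bar f^{-1}\colon f(Q)\to f'(Q)$. The same $g$ is therefore a morphism $(\mathbb P^+,\bar f)\to(\mathbb P'^+,\bar f')$. This makes $(\mathbb P,f)\mapsto(\mathbb P^+,\bar f)$ a functor, with natural transformations
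$$(\mathbb P,f)\longleftarrow(\mathbb P^+,\bar f)\longrightarrow\big((Q),\mathrm{id}_Q\big).$$
The left arrow is the identity of the subchain $\mathbb P$. The right arrow is $\bar f^{-1}$ on the subchain $(f(Q))$. They connect the identity functor to a constant functor, so $Q\downarrow\mu$ is contractible.

**Part 3.** By (A) and (B), $x\mapsto\hat x$ identifies $P_0$ with the kernel of $\operatorname{Aut}_{\mathcal L}(P_0)\to\operatorname{Out}_{\mathcal F}(P_0)$, which has finite index. By Lemma 2(c), restriction embeds $\operatorname{Aut}_{\mathcal L}(\mathbb P)$ in $\operatorname{Aut}_{\mathcal L}(P_0)$. The image contains $P_0$, since $P_0$ normalizes every $P_i$. Hence the characteristic subgroup $P_0^\circ$ of $P_0$ is a normal discrete $p$-torus of finite index in $\operatorname{Aut}_{\mathcal L}(\mathbb P)$.

**Part 4.** Since the members of a chain are pairwise non-isomorphic, Proposition 3 bounds the length of chains in $\mathcal F^{cr}$. We show by induction on $k$ that chains of length $k$ form finitely many classes. The case $k=0$ is Proposition 3.

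For $k>0$, every chain of length $k$ is conjugate to one of the form
$$f(P_0)<\dots<f(P_{k-1})<R,$$
where $(P_0<\dots<P_{k-1})$ and $R$ come from finite lists of representatives and $f\in\mathcal L(P_{k-1},R)$. For given representatives, the class of this chain depends only on the $R$-orbit of $f$. By Lemma 2(d) there are finitely many such orbits. ∎
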